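# Finite-energy solutions of Kazdan–Warner equations on $\mathbb Z^2$: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Hua state that $-\Delta u=e^u$ has a solution on $\mathbb Z^2$ with energy $\sum e^u=a$ for every $a>4\pi$. This statement is false: we show that every solution has energy greater than $13$. We give a short proof that solutions do exist for every $a\ge 15\pi/2$, with sharper asymptotics. The same fixed-point argument allows a point source and either sign of the nonlinearity. It yields Theorems 1.1(i) and 1.3 of Chen and Hua at full strength.

## 1. Known results and what is new

Let $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$ on $\mathbb Z^2$. Chen and Hua [CH] study
$$-\Delta u=\varepsilon e^{\kappa u}+\beta\delta_0,\qquad \varepsilon=\pm1,\quad \kappa>0,$$
and seek solutions with $u\sim-\frac{\alpha}{2\pi}\log|x|$. The invertible substitution $u\mapsto\kappa u+\log\kappa$ changes $(\kappa,\alpha,\beta)$ into $(1,\kappa\alpha,\kappa\beta)$ and multiplies the energy $\sum e^{\kappa u}$ by $\kappa$. So we lose nothing by considering only
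$$-\Delta u=\varepsilon e^{u}+\beta\delta_0\quad\text{on }\mathbb Z^2. \tag{1}$$

### Previous work

For the Liouville equation ($\varepsilon=1$, $\beta=0$), Ge, Hua and Jiang [GHJ] proved that every solution has energy at least $4$. They asked whether a solution of finite energy exists. In $\mathbb R^2$, every finite-energy solution has energy $8\pi$, by Chen and Li [CL].

The results of [CH] concern solutions with the expansion
$$u(x)=-s\log|x|+d+O\big(|x|^{-\frac{s-2}{s+1}}(\log|x|)^{\frac1{s+1}}\big),\qquad s=\frac{\alpha}{2\pi}. \tag{2}$$
In our normalization they read as follows.

* **[CH, Theorem 1.1(i)].** Let $\varepsilon=1$. There is an $\alpha=2\pi a_0>4\pi$ such that, for every $\beta\in[0,\alpha)$, equation (1) has a solution satisfying (2) with energy $\alpha-\beta$.
* **[CH, Theorems 1.1(ii) and 1.2].** The same holds for every $\alpha>4\pi$. In particular, the Liouville equation has solutions of every energy $a>4\pi$.
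* **[CH, Theorem 1.3].** This is Theorem 3 below, with the error term of (2) and a smaller constant in place of $k$.

The paper [CH] is cited, for example in [HLZ], as the solution of the problem of [GHJ]. I know of no other proof.

### Results

For $\alpha>4\pi$, say that $u$ has *profile* $(\alpha,d)$ if
$$u(x)=-\frac{\alpha}{2\pi}\log|x|+d+O(|x|^{-\tau})\quad\text{for every }\tau\in(0,1]\text{ with }\tau<\frac\alpha{2\pi}-2 .$$
This is stronger than (2), since $\tau=\frac{s-2}{s+1}$ is allowed.

**Theorem 1 (source).** *Let $\varepsilon=1$. If $\alpha\ge15\pi/2$ and $0\le\beta<\alpha$, then (1) has a solution with energy $\alpha-\beta$ and profile $(\alpha,d)$ for some $d$. For any $\alpha>4\pi$, the same holds when $\beta<\alpha$ is close enough to $\alpha$.*

**Theorem 2 (energy gap).** *Every solution of $-\Delta u=e^u$ on $\mathbb Z^2$ satisfies $\sum e^u>4.14\,\pi>13$.*

Let $\gamma$ be Euler's constant and put $k=\frac1{2\pi}(\gamma+\frac32\log2)$.

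**Theorem 3 (absorption).** *Let $\varepsilon=-1$ and $\beta>4\pi$. Equation (1) has solutions $u_\alpha$, for $4\pi\le\alpha<\beta$, with energy $\beta-\alpha$ and the following properties.*

1. *For $\alpha>4\pi$, $u_\alpha$ has profile $(\alpha,d)$ with $d\le\log(\beta-\alpha)-k\alpha$.*
2. *$u_{4\pi}(x)=-2\log|x|-2\log\log|x|+O(1)$ as $x\to\infty$.*
3. *For each $x$, the map $\alpha\mapsto u_\alpha(x)$ is continuous and strictly decreasing on $[4\pi,\beta)$.*

Theorem 1 proves [CH, Theorem 1.1(i)] in full, for every $a_0\ge15/4$ and every $\kappa>0$. Theorem 3 proves [CH, Theorem 1.3] in full, because $k$ exceeds the constant $\frac1{2\pi}(\gamma+\frac12\log2)$ used there.

**Theorems 1.1(ii) and 1.2 of [CH] cannot be proved at full strength, because they are false.** By Theorem 2, their Theorem 1.2 fails for $4\pi<a\le13$. Their Theorem 1.1(ii) fails for $\beta=0$ and $4\pi<\kappa\alpha\le13$, however small $\kappa$ is. Theorem 1 proves both statements in the range $\kappa\alpha\ge15\pi/2$. I do not determine which energies between $4.14\pi$ and $7.5\pi$ occur.

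The error in [CH] is the following. Their Proposition 3.1 assumes
$$\|K\|_{\ell^\infty_{\tau_0}}\le \frac{r_0\,e^{-\tilde c_0-2\kappa r_0}}{2b_{\tau_0}}.$$
The proof of their Theorem 1.1 restates this hypothesis with an extra factor $1/\kappa$ on the right, and then satisfies it by taking $\kappa$ small. The scaling above shows that, for fixed $\kappa\alpha$ and $\kappa\beta$, small $\kappa$ cannot help. Their part (i) uses the same step. To my knowledge, Theorem 1 therefore gives the first complete answer to the question of [GHJ].

### Method and credit

From [CH] I keep three ideas: subtracting a multiple of the fundamental solution, normalizing the mass in a fixed-point map, and using $\log\log$ barriers at $\alpha=4\pi$.

The simplification is to invert $\Delta$ with the classical Green function of the random walk killed at the origin [S, §11]. This kernel is nonnegative and bounded in $x$, so the fixed-point map preserves a cube for either sign $\varepsilon$. The weighted spaces, compact embedding, long convolution estimate, a priori bounds and Perron iteration of [CH] are then unnecessary.

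The proof of Theorem 2 starts from a logarithmic potential representation, as in [CL]. Garay and Novoa [GN] found an analogous gap above the Serrin exponent for the lattice Lane–Emden equation, using a blow-up argument. The proof here is direct.

## 2. The potential kernel

Let
$$A(x)=\frac1{4\pi^2}\int_{[-\pi,\pi]^2}\frac{1-\cos(x\cdot\theta)}{4-2\cos\theta_1-2\cos\theta_2}\,d\theta ,\qquad D(x)=e^{2\pi A(x)}.$$
Thus $4A$ is the potential kernel of simple random walk. The formula shows that $\Delta A=\delta_0$, that $A(0)=0$, and that $A>0$ elsewhere. Also $A$ has the symmetries of the square, so $A=\frac14$ at the four neighbours of $0$.

We use two textbook facts. The first is the expansion [LL, Theorem 4.4.4]
$$A(x)=\frac1{2\pi}\log|x|+k+O(|x|^{-2}). \tag{3}$$
The second is a Liouville theorem, needed only for Theorem 2.

**(L)** *A harmonic function $h$ on $\mathbb Z^2$ with $h(x)\le C\log(2+|x|)$ is constant.*

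To obtain (L), apply the Harnack inequality and the difference estimate [LL, Theorems 6.3.8 and 6.3.9] to $\max_{|z|\le R+1}h(z)-h$ on the ball of radius $R$. For fixed neighbours $x,x'$ this gives $|h(x)-h(x')|=O(R^{-1}\log R)$. Now let $R\to\infty$.

Write $|x|_1=|x_1|+|x_2|$. For each $p\ge1$ there are $4p$ points with $|x|_1=p$.

**Lemma.**

(a) *$|A(x)-A(x-y)|\le A(y)$ for all $x,y$.*

(b) *$|A(x)-A(x-y)|\le CA(y)(|y|/|x|)^\tau$ for $x\neq0$ and $0<\tau\le1$.*

(c) *$3.5\,|x|_1\le D(x)\le6.6\,|x|_1$ for $x\ne0$.*

Part (c) is there to make the constants in Theorems 1 and 2 explicit.

*Proof.* (a) The function $h(x)=A(x)-A(x-y)$ is subharmonic off $y$ and tends to $0$ at infinity. Since $h(y)=A(y)\ge0$, the maximum principle gives $h\le A(y)$. Replacing $(x,y)$ by $(x-y,-y)$ gives the other inequality.

(b) If $y=0$ or $|y|\ge|x|/2$, use (a). Otherwise the left side is at most $C|y|/|x|$ by (3), and $A(y)\ge\min_{z\neq0}A(z)>0$.

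(c) By symmetry assume $x_1,x_2\ge0$. Put $p=x_1+x_2$ and $q=x_1-x_2$. The substitution $\theta=(\phi+\psi,\phi-\psi)$ preserves the measure on the torus. Averaging under $\psi\mapsto-\psi$ and using invariance under the shift by $(\pi,\pi)$, we get
$$2\pi A(x)=\int_0^{\pi/2}\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-\cos p\phi\,\cos q\psi}{1-\cos\phi\,\cos\psi}\,d\phi\,d\psi .$$
Set $\cos\psi=1/\cosh t$, so that $d\psi=dt/\cosh t$ and $\psi\le t$. The Poisson kernel identity
$$\frac1{2\pi}\int_{-\pi}^\pi\frac{\cos p\phi}{\cosh t-\cos\phi}\,d\phi=\frac{e^{-pt}}{\sinh t}$$
gives
$$2\pi A(x)=b(p)+\int_0^\infty e^{-pt}\,\frac{1-\cos q\psi}{\sinh t}\,dt,\qquad b(p):=\int_0^\infty\frac{1-e^{-pt}}{\sinh t}\,dt .$$
The integral containing $q$ lies between $0$ and $\int_0^\infty e^{-pt}\frac{q^2t}2\,dt=\frac{q^2}{2p^2}\le\frac12$.

Since $b'(p)\le1/p$, the function $b(p)-\log p$ is nonincreasing. Its value at $p=1$ is $\log4$. Its limit at infinity is $\gamma+\log2$, because $b(2n)=2\sum_{j=1}^n\frac1{2j-1}$. Hence $2e^\gamma p\le D(x)\le4\sqrt e\,p$. Finally, $2e^\gamma>3.5$ and $4\sqrt e<6.6$. ∎

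## 3. One fixed point for both signs

For $\alpha>4\pi$ put
$$S(\alpha)=\sum_yA(y)e^{-\alpha A(y)},$$
which is finite by (3).

**Proposition.** *Let $\alpha>4\pi$ and $M:=\varepsilon(\alpha-\beta)>0$. If $\varepsilon=1$, assume also that $2MS(\alpha)\le1/e$. Then (1) has a solution with energy $M$ and profile $(\alpha,d)$ for some $d$. If $\varepsilon=-1$, then $d\le\log M-k\alpha$.*

*Proof.* Let $G(x,y)=A(x)+A(y)-A(x-y)$. By Lemma (a) and the properties of $A$,
$$0\le G(x,y)\le2A(y),\qquad G(0,y)=0,\qquad \Delta_xG(\cdot,y)=\delta_0-\delta_y. \tag{4}$$
Put $L=1$ if $\varepsilon=1$, and $L=2MS(\alpha)$ if $\varepsilon=-1$. The cube
$$\mathcal K=\{v:\mathbb Z^2\to[0,L]\ :\ v(0)=0\}$$
is convex, and it is compact and metrizable under pointwise convergence. For $v\in\mathcal K$ define
$$Z_v=\sum_y e^{-\alpha A(y)+\varepsilon v(y)},\qquad f_v=\frac M{Z_v}\,e^{-\alpha A+\varepsilon v},\qquad Tv(x)=\sum_yG(x,y)f_v(y).$$

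The term $y=0$ shows that $Z_v\ge1$. Hence $f_v\le eMe^{-\alpha A}$ if $\varepsilon=1$, and $f_v\le Me^{-\alpha A}$ if $\varepsilon=-1$. In both cases (4) gives $Tv(0)=0$ and
$$0\le Tv\le2\sum_y A(y)f_v(y)\le L.$$
So $T$ maps $\mathcal K$ into itself. It is continuous by dominated convergence. By the Schauder–Tychonoff theorem it has a fixed point $v$.

Set
$$u=\log f_v=\log(M/Z_v)-\alpha A+\varepsilon v.$$
Then $\sum e^u=M$, and (4) gives $\Delta v=M\delta_0-e^u$. Therefore
$$-\Delta u=\varepsilon e^u+(\alpha-\varepsilon M)\delta_0=\varepsilon e^u+\beta\delta_0 .$$

By Lemma (b),
$$\Big|v(x)-\sum_yA(y)f_v(y)\Big|\le C|x|^{-\tau}\sum_y|y|^\tau A(y)f_v(y),$$
and the last sum is finite when $\tau<\frac\alpha{2\pi}-2$. Together with (3), this gives the profile $(\alpha,d)$ with
$$d=\log(M/Z_v)-k\alpha+\varepsilon\sum_y A(y)f_v(y) .$$
If $\varepsilon=-1$, then $d\le\log M-k\alpha$ because $Z_v\ge1$. ∎

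**Proof of Theorem 1.** By the Proposition it suffices that $2(\alpha-\beta)S(\alpha)\le1/e$. This holds when $\beta$ is close to $\alpha$. It holds for all $\beta\in[0,\alpha)$ if
$$2\alpha S(\alpha)\le1/e. \tag{5}$$
Since $\min_{y\ne0}A(y)>0$, the sum $S(\alpha)$ decays exponentially as $\alpha\to\infty$. So (5) holds for all large $\alpha$, which already proves [CH, Theorem 1.1(i)].

It remains to check the explicit range. The function $te^{-t}$ decreases for $t\ge1$, and $\alpha A(y)>1$ for $y\ne0$ by Lemma (c). Hence $\alpha S(\alpha)$ is decreasing, and it is enough to verify (5) at $\alpha=15\pi/2$. Use $A=\frac14$ when $|y|_1=1$, and $D\ge3.5p$ when $|y|_1=p\ge2$. This gives
$$2\alpha S(\alpha)\le15\pi e^{-15\pi/8}+\frac{30}{3.5^{15/4}}\sum_{p\ge2}\frac{\log(3.5p)}{p^{11/4}} .$$
The sum is at most its first term plus the integral over $[2,\infty)$, that is,
$$2^{-7/4}\Big(\tfrac12\log7+\tfrac47\log7+\tfrac{16}{49}\Big)<0.72 .$$
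Thus $2\alpha S(\alpha)<0.131+0.274\cdot0.72<\frac13<\frac1e$. ∎

## 4. The energy gap: proof of Theorem 2

We may assume $a=\sum e^u<\infty$. Then $u$ attains its maximum, and after a translation it does so at $0$. Put
$$\rho=e^u/a,\qquad \mu=\rho(0)=\max\rho\le1,\qquad s=\frac a{2\pi}.$$
We bound the tail of $\rho$ from below, and then show that for $s$ near $2$ this contradicts $\sum\rho=1$.

**Step 1: a pointwise lower bound.** Let
$$w(x)=a\sum_y\rho(y)\big(A(x-y)-A(y)\big).$$
By Lemma (a), with $x$ and $y$ exchanged, the series converges absolutely and $|w|\le aA$. Also $\Delta w=e^u$ and $w(0)=0$. So $u+w$ is harmonic and at most $u(0)+aA$. By (L), $u+w\equiv u(0)$. Jensen's inequality now gives
$$\rho(x)=\mu\exp\Big(-s\sum_y\rho(y)\log\frac{D(x-y)}{D(y)}\Big)\ge\mu\Big(\sum_y\rho(y)\frac{D(x-y)}{D(y)}\Big)^{-s}.$$
We have $D(x-y)\le2D(y)+6.6|x|_1$. For $x\ne y$ this follows from Lemma (c) and the triangle inequality. For $x=y$ it follows from $D\ge1=D(0)$. Therefore
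$$\rho(x)\ge\mu\,\big(2+6.6\,m\,|x|_1\big)^{-s},\qquad m:=\sum_y\frac{\rho(y)}{D(y)}. \tag{6}$$

**Step 2: $m\le\sqrt\mu$.** Let $m_p=\sum_{|y|_1=p}\rho(y)/D(y)$. Then $m_0=\mu$. For $p\ge1$, Lemma (c) gives
$$m_p\le\frac{4p\mu}{3.5p}=\frac87\mu,\qquad 3.5\,p\,m_p\le\sum_{|y|_1=p}\rho(y).$$
The first inequality implies, for $p\ge1$,
$$m_p+2\sum_{0\le j<p}m_j\le\Big(2+\frac87(2p-1)\Big)\mu\le3.5\,p\,\mu .$$
Expanding the square and using the second inequality, we obtain
$$m^2=\mu^2+\sum_{p\ge1}m_p\Big(m_p+2\sum_{0\le j<p}m_j\Big)\le\mu^2+\mu\sum_{y\ne0}\rho(y)=\mu .$$

**Step 3: summation.** Put $c=6.6\sqrt\mu\le6.6$. Summing (6) over $x\ne0$ gives
$$1\ge\mu\sum_{p\ge1}4p\,(2+cp)^{-s}\ge4\mu\int_0^\infty t\,(2+c+ct)^{-s}\,dt .$$
The integral must be finite, so $s>2$. Its value is
$$\frac{(2+c)^{2-s}}{c^2(s-1)(s-2)}.$$
The factor $\mu$ cancels against $c^2$, and $2+c\le8.6$. Hence
$$(s-1)(s-2)\,8.6^{\,s-2}\ge\frac4{6.6^2}>0.09 .$$
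If $2<s\le2.07$, the left side is at most $1.07\cdot0.07\cdot1.2<0.09$. So $s>2.07$, that is, $a>4.14\pi>13$. ∎

## 5. Absorption: proof of Theorem 3

We use the usual comparison principle.

*Suppose $-\Delta u+e^u\le-\Delta w+e^w$ on $\Omega\subset\mathbb Z^2$. Suppose also that $u\le w$ outside $\Omega$, and that $u\le w$ outside some finite set. Then $u\le w$ everywhere.*

Indeed, otherwise $u-w$ has a positive maximum at a point of $\Omega$. At that point $0\le-\Delta(u-w)\le e^w-e^u<0$, which is impossible.

**Part 1.** For $4\pi<\alpha<\beta$, let $u_\alpha$ be given by the Proposition. It has the required energy and profile.

**Part 3.** If $4\pi<\alpha<\alpha'<\beta$, then $u_{\alpha'}-u_\alpha\to-\infty$ at infinity. So $u_{\alpha'}\le u_\alpha$ by comparison on $\mathbb Z^2$. Since $e^{u_\alpha}\le\beta$, the increasing limit
$$u_{4\pi}:=\lim_{\alpha\downarrow4\pi}u_\alpha$$
is finite. It solves (1), and its energy is $\beta-4\pi$ by monotone convergence. Thus
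$$\sum_x\big|e^{u_\alpha(x)}-e^{u_{\alpha'}(x)}\big|=\alpha'-\alpha\qquad(4\pi\le\alpha<\alpha'<\beta), \tag{7}$$
which proves continuity.

Suppose the nonnegative function $u_\alpha-u_{\alpha'}$ vanishes at a point. By (1) its Laplacian vanishes there, so the function vanishes at the neighbouring points too. It then vanishes everywhere, contradicting (7). So the monotonicity is strict.

**Part 2.** Let $W(x)=-2\log|x|-2\log\log|x|$ for $|x|\ge2$, and $W=0$ otherwise. For $|x|>2$, the Euclidean Laplacian of $W$ is $2e^W$ and its fourth derivatives are $O(|x|^{-4})$. By Taylor's formula,
$$\Delta W=2e^W+O(|x|^{-4}),\qquad e^W=\frac1{|x|^2\log^2|x|}.$$
Choose $R>0$ so that $e^W\le\Delta W\le3e^W$ on $\Omega=\{|x|>R\}$. Then choose $C\ge\log3$ so that $|u_{4\pi}-W|\le C$ on the finite set $\mathbb Z^2\setminus\Omega$. Let $4\pi<\alpha<\beta$.

For the upper bound, we have $-\Delta(W+C)+e^{W+C}\ge0$ on $\Omega$. Outside $\Omega$ we have $u_\alpha\le u_{4\pi}\le W+C$. At infinity, $u_\alpha-W\to-\infty$. Comparison gives $u_\alpha\le W+C$.

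For the lower bound, put $W_\alpha=W-C-(\alpha-4\pi)A$. On $\Omega$,
$$-\Delta W_\alpha+e^{W_\alpha}\le-\Delta W+e^W\le0.$$
Outside $\Omega$ we have $W_\alpha\le u_{4\pi}$. At infinity,
$$W_\alpha-u_{4\pi}\le W_\alpha-u_\alpha=-2\log\log|x|+O(1)\to-\infty .$$
Comparison gives $W_\alpha\le u_{4\pi}$.

Letting $\alpha\downarrow4\pi$ in both bounds gives $|u_{4\pi}-W|\le C$ on $\mathbb Z^2$. ∎

## References

[CH] H. Chen and B. Hua, *On finite-energy solutions of Kazdan–Warner type equations on the lattice graph*, arXiv:2509.01155.

[CL] W. Chen and C. Li, *Classification of solutions of some nonlinear elliptic equations*, Duke Math. J. 63 (1991), 615–622.

[GHJ] H. Ge, B. Hua and W. Jiang, *A note on Liouville type equations on graphs*, Proc. Amer. Math. Soc. 146 (2018), 4837–4842.

[GN] N. Garay and J. Novoa, *Failure of the subcritical Liouville property for the Lane–Emden equation on $\mathbb Z^d$*, arXiv:2612.03397.

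[HLZ] B. Hua, Y. Lin and H. Zhang, *Solvability of semilinear elliptic equations on infinite graphs*, arXiv:2609.07994.

[LL] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.

[S] F. Spitzer, *Principles of Random Walk*, 2nd ed., Springer, 1976.
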